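# Satisfiability of Regular First Order Theories: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A first order theory is *regular* if a finite tree automaton recognises the parse trees of its sentences. Mathur, Mestel and Viswanathan asked for which prefix-vocabulary classes one can decide whether such a theory has a model. We answer this question for every standard class: the problem is undecidable exactly when the class contains one of 22 minimal classes. Sixteen of these are decidable for single sentences, and none of the seven maximal decidable classes of the classical problem stays decidable. A function-free class is decidable exactly when its satisfiable regular theories have finite models. For classes with functions, our main tool is a Parikh-style normal form for regular sets of quantifier-free formulae.

## 1 Introduction

The classical decision problem asks whether a first order sentence has a model. Its central achievement is a complete classification of the *standard classes*, which are defined by a quantifier prefix, a vocabulary, and the presence or absence of equality [4].

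Many natural axiom systems are infinite, and are given by schemata or by grammars. Mathur, Mestel and Viswanathan [13] therefore posed the decision problem for regular sets of formulae. They distinguish *conjunctive* satisfiability, where one model must satisfy the whole set, from *disjunctive* satisfiability, where it need only satisfy one member. This paper is about the former. It is satisfiability of a theory in the usual sense, and it is the problem to which entailment reduces.

In [13] the problem is shown to be undecidable for $[\exists^*\forall^3,(0,2),(0)]_=$ and $[\exists^*,(0),(2)]_=$. It is shown to be decidable for quantifier-free theories, and for function-free theories that are purely existential or purely universal. The classification is left open, with Rabin's class and the function-free classes $\exists^*\forall$ and $\exists^*\forall^2$ singled out as test cases.

### 1.1 Our Contributions

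We give the complete classification for conjunctive satisfiability. As in [13], constants are available in every class. The notation is recalled in Section 2.

**Theorem 1.1.** *For a standard class, the following are equivalent.*

1. *Conjunctive satisfiability of regular theories in the class is decidable.*
2. *The class contains none of the 22 classes of Table 1.*
3. *The class is contained in a class of Table 2, for some $k\in\mathbb N$.*

**Table 1.** The minimal undecidable classes. Those marked † are undecidable for single sentences.

| Relations, functions | Without equality | With equality |
|---|---|---|
| $(0,1),(0)$ | $\forall\exists\forall$ †, $\forall^3\exists$ †, $\exists^*\forall^2$, $\exists\forall^*$, $\exists\forall^2\exists^*$ | $\forall^2\exists$ †, $\exists^*\forall$, $\exists\forall\exists^*$ |
| $(1),(1)$ | $\exists\forall$, $\forall\exists^*$ | $\exists$ |
| $(0,1),(1)$ | $\forall^2$ † | |
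| $(1),(0,1)$ | $\forall$ | |
| $(0),(1)$ | | $\exists^*$, $\forall^*$, $\exists\forall$, $\forall^2\exists$, $\forall\exists^2$ |
| $(0),(2)$ | | $\forall$ †, $\exists$ |
| $(0),(0,1)$ | | $\forall$ †, $\exists$ |

**Table 2.** The decidable classes.

| Relations, functions | Without equality | With equality |
|---|---|---|
| $(\omega),(0)$ | | all |
| all, $(0)$ | $\exists^*\forall\exists^*$, $\forall^2\exists^*$, $\exists^k\forall^2\exists^k$ | $\forall^*$, $\forall\exists^*$, $\exists^k\forall^k$, $\exists^k\forall\exists^k$ |
| all, all | $\exists^*$ | quantifier-free |
| all, $(\omega)$ | $\forall\exists^k$ | |
| $(\omega),(\omega)$ | $\forall^*\exists^k$ | |
| all, $(1)$ | | $\forall$ |
| $(\omega),(1)$ | | $\forall^k$ |
| $(0),(1)$ | | $\exists^k$, $\forall\exists$ |

In particular, all three test cases are undecidable. Rabin's class $[\mathrm{all},(\omega),(1)]_=$ is undecidable already with one predicate and one existential quantifier per sentence. Each of the seven maximal decidable classes of [4] contains a class of Table 1.

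Without functions, the boundary has a semantic description.

**Corollary 1.2.** *A function-free standard class is decidable if and only if each satisfiable regular theory in it has a finite model.*

## 2 Preliminaries

**Classes.** In $[\Pi,\mathbf p,\mathbf f]$, the sequences $\mathbf p$ and $\mathbf f$ give the numbers of relation and function symbols of arities $1,2,\dots$. A subscript $=$ permits equality. The prefix $\Pi$ is either "all" or a word in $\forall,\exists,\forall^*,\exists^*$, and denotes a set of quantifier words closed under subwords.

Formulae are in negation normal form, and other connectives are abbreviations. A formula has prefix in $\Pi$ if some topological sort of its quantifiers is in $\Pi$. Free variables count as constants, and $\top,\bot$ count as literals. When comparing classes, a symbol may stand for one of lower arity, by padding with a constant. We disregard classes with neither relations nor equality. From now on, "satisfiable" and "decidable" refer to conjunctive satisfiability.

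**Grammars.** A regular theory is given by a regular tree grammar, so it uses finitely many symbols and variable names. A production that forms a literal from term non-terminals generates a set of literals, which we call a *family*. Different occurrences of a family are filled in independently.

By refining the grammar we may assume that it has no useless non-terminals, and that all members of a family contain the same variables. If all functions are unary, we may also assume that each argument ranges over a set $Su$, where $S$ is a regular set of words and $u$ is a fixed variable or constant.

If $\Pi$ is a finite word $Q_1\cdots Q_k$, the theory can be rewritten as $\{Q_1x_1\cdots Q_kx_k\,\theta:\theta\in L\}$ with $L$ regular and quantifier-free. To do so, an automaton guesses the position in $\Pi$ of each quantifier, renames variables accordingly, and deletes the quantifiers.

**Semi-decision.** By compactness and completeness, unsatisfiability is recursively enumerable (r.e.). A class is therefore decidable as soon as satisfiability is r.e. This holds whenever its satisfiable theories have finite models, because truth of a regular theory in a finite structure is decidable [13, Corollary 4.3].

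## 3 Finite model properties

In this section, a theory is any set of sentences over a finite function-free vocabulary and finitely many variable names. It need not be regular. The *type* of a tuple is the set of atoms, with constants allowed, that it satisfies. An element is *named* if it interprets a constant. Our first lemma adapts the random models of Gurevich and Shelah [6].

**Lemma 3.1.** *A satisfiable theory in $[\forall\exists^*,\mathrm{all},(0)]_=$ or in $[\forall^2\exists^*,\mathrm{all},(0)]$ has a finite model.*

*Proof.* Let $j=1$ in the first case and $j=2$ in the second. Rename the universal variables and move their quantifiers to the front. Each sentence becomes $\forall y_1\cdots y_j\,\psi$, with $\psi$ existential and in at most $k$ variables, for a fixed $k$.

Let $M$ be a model. If $j=2$, replace each element by infinitely many indistinguishable copies, which preserves equality-free sentences. Types in this proof include equality.

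Form $N$ from the named elements of $M$, together with $n$ new elements for each type of an unnamed element of $M$. This determines the atoms involving at most one new element. If $j=2$, give each pair of distinct new elements a random type, chosen among the types realised in $M$ that extend their two individual types. The copying ensures that there is at least one. Decide the remaining atoms by fair coins. All choices are independent. Every type of a $j$-tuple of $N$ is then realised in $M$.

Suppose $\bar a$ in $M$ and $\bar b$ in $N$ have the same type and length less than $k$, and let $a\in M$. We want $b$ such that $\bar aa$ and $\bar bb$ have the same type. This is immediate if $a$ is named or occurs in $\bar a$. Otherwise there are at least $n-k$ candidates, each succeeding independently with probability at least a constant $\varepsilon>0$. So the extension property fails with probability $O(n^k(1-\varepsilon)^{n-k})$, and some $N$ has it.

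By induction on formulae, a $k$-variable existential formula true of a tuple in $M$ is true of every tuple of the same type in this $N$. Hence $N$ is a model. ∎

**Lemma 3.2.** *A satisfiable theory $T$ in $[\exists^*\forall\exists^*,\mathrm{all},(0)]$ has a finite model.*

*Proof.* Consider the universal subformula of $\varphi\in T$, if there is one. Rename the boundedly many quantifiers that bind its free variables, and move them to the front. Its truth value then depends on no other quantifier, so its own quantifier can be moved forward too. Thus $\varphi\equiv\exists\bar z\,\forall y\,\psi_\varphi(\bar z,y)$, where $\bar z$ has a fixed length $k$ and $\psi_\varphi$ is existential with boundedly many variables.

Take $M\models T$ and witnesses $\bar a_\varphi$ for $\bar z$. Write $\equiv_r$ for agreement on equality-free formulae of quantifier rank $r$. Choose a representative $\bar a_\rho$ of each of the finitely many $\equiv_{k+1}$-classes $\rho$ of $k$-tuples, and introduce disjoint tuples $\bar d_\rho$ of new constants. Let $\pi(\varphi)$ be the class of $\bar a_\varphi$. The theory
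$$T'=\{\forall y\,\psi_\varphi(\bar d_{\pi(\varphi)},y):\varphi\in T\}$$
implies $T$. By Lemma 3.1 it suffices to show that $T'$ is satisfiable.

Start with the set $D$ of all constant symbols, old and new, with relations pulled back from $M$ along $\bar d_\rho\mapsto\bar a_\rho$. We extend this structure, keeping the following invariant: for each element $e$ and class $\rho$, there is $b\in M$ with $\bar d_\rho e\equiv_0\bar a_\rho b$.

Consider a requirement $\psi_\varphi(\bar d_\pi,e)$, where $\pi=\pi(\varphi)$. There is a map $h:D\cup\{e\}\to M$, respecting the old constants, such that
$$h(\bar d_\pi)=\bar a_\varphi,\qquad h(\bar d_\rho)\equiv_1\bar a_\rho\ \text{ for all }\rho,\qquad \bar d_\pi e\equiv_0\bar a_\varphi h(e).$$
If $e$ occurs in $\bar d_\rho$ with $\rho\ne\pi$, use $\bar a_\varphi\equiv_{k+1}\bar a_\pi$ to choose $h(\bar d_\rho)$ with $\bar a_\varphi h(\bar d_\rho)\equiv_1\bar a_\pi\bar a_\rho$. Send each remaining $\bar d_\rho$ to $\bar a_\rho$. If $e\notin D$, obtain $h(e)$ from the invariant and $\bar a_\varphi\equiv_1\bar a_\pi$.

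Finitely many elements of $M$ witness $\psi_\varphi(\bar a_\varphi,h(e))$. Add a fresh copy of each, and extend $h$ to the copies. Define the atoms on the domain of $h$ that involve a fresh element by pulling back along $h$, and make the other new atoms false.

The invariant persists because $h(\bar d_\rho)\equiv_1\bar a_\rho$. Moreover, $h$ preserves and reflects atoms on the set consisting of the old constants, $\bar d_\pi$, $e$ and the copies. So the requirement now holds, and it persists under extensions. Meeting all requirements in turn gives a model of $T'$. ∎

**Theorem 3.3.** *In each function-free class of Table 2, satisfiable theories have finite models. These classes are therefore decidable.*

*Proof.* For $\forall^*$, restrict a model to its named elements. For monadic theories in $k$ variables, keep the named elements and up to $k$ unnamed elements of each type. The $k$-pebble game shows that the result is still a model.

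With a finite prefix there are only finitely many inequivalent sentences. Replacing their leading existential quantifiers by new constants gives a theory with prefix $\forall^*$, $\forall\exists^*$ or $\forall^2\exists^*$, the last without equality. The two lemmas cover what remains. ∎

## 4 Undecidable classes

**Theorem 4.1.** *Every class of Table 1 is undecidable.*

The six classes marked † come from classical reduction classes [4, Chapters 3 and 4], with leading existential quantifiers replaced by constants. These are:

- Surányi's $[\exists^*\forall\exists\forall,(0,1),(0)]$ and $[\exists^*\forall^3\exists,(0,1),(0)]$;
- Goldfarb's $[\exists^*\forall^2\exists,(0,1),(0)]_=$;
- Gurevich's $[\forall^2,(0,1),(1)]$, $[\forall,(0),(2)]_=$ and $[\forall,(0),(0,1)]_=$.

We treat the other sixteen below. For a term $t$ not containing $x$, we write $\mathsf{let}\ x=t\ \mathsf{in}\ \psi$ for either of the equivalent formulae $\exists x(x=t\wedge\psi)$ and $\forall x(x\ne t\vee\psi)$.

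### 4.1 Function-free classes

Take an instance $(u_j,v_j)_j$ of the Post Correspondence Problem (PCP) over $\{0,1\}$. We first use three binary relations $S_0,S_1,E$. In classes with equality, $E$ is equality.

A *$w$-end* is the endpoint of an $S_0,S_1$-path labelled $w$ that starts at an element $x$ with $E(c,x)$. By reusing variables as in [13], we obtain regular sets of existential formulae of two kinds:

- $\mathrm{end}_w(x)$ says that $x$ is a $w$-end.
- $\delta_{\mathbf j}[\chi]$, for a non-empty index sequence $\mathbf j$, says that some $u_{\mathbf j}$-end $x$ and some $v_{\mathbf j}$-end $y$ satisfy $\chi(x,y)$. Here the grammar extends the two paths by one pair $(u_j,v_j)$ at a time.

We shall force the following property.

$(*)$ For every $w$, any two $w$-ends, distinct or not, are related by $E$.

For $\exists\forall\exists^*$ with equality, take for all $w$ and $i$ the sentence
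$$\exists x'\forall y\exists x\,\big(\mathrm{end}_w(x)\wedge(S_i(x,y)\to y=x')\big).$$
For $\exists\forall^2\exists^*$, let $\mathrm{cl}(t)$ be $E(t,y)\wedge E(t,z)\to E(y,z)$. Take $\forall y\forall z\,\mathrm{cl}(c)$ and all sentences
$$\exists x'\forall y\forall z\exists x\,\big(\mathrm{end}_w(x)\wedge(E(x,y)\wedge S_i(y,z)\to E(x',z))\wedge\mathrm{cl}(x')\big).$$
In both cases $(*)$ follows by induction on $w$. If it holds for $w$, then every $wi$-end $z$ satisfies $E(x',z)$, and so it holds for $wi$.

For $\exists^*\forall$ with equality and for $\exists^*\forall^2$, move $\exists x$ and $\mathrm{end}_w(x)$ outside the universal quantifiers. This only strengthens the sentences. In all four classes, add every $\delta_{\mathbf j}[\neg E]$.

For $\exists\forall^*$, take $E(c,c)$ and the universal closures of
$$E(x,x')\wedge S_i(x,y)\wedge S_i(x',y')\to E(y,y').$$
These give $(*)$. Add all sentences $\exists x'\forall x(\mathrm{end}_w(x)\to S_i(x,x'))$, which ensure that every word has an end. Finally add every $\neg\delta_{\mathbf j}[E]$.

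In each case a solution of the PCP instance contradicts $(*)$. If there is no solution, the binary tree is a model, with $c$ the root and $E$ the identity.

To use a single relation $R$, define $E(x,y)$ as $R(x,y)\wedge R(y,x)$ in the classes without equality. Define $S_1(x,y)$ as $R(x,y)\wedge\neg R(y,x)\wedge R(d,y)$, and $S_0$ likewise with $\neg R(d,y)$. The model is now $\{0,1\}^*\cup\{d\}$, where $R$ consists of the pairs $(w,w)$, $(w,w0)$, $(w,w1)$ and $(d,w1)$.

### 4.2 One quantifier and two functions, or a binary function

**The classes $[\exists,(0),(2)]_=$ and $[\exists,(0),(0,1)]_=$.** A sentence $\forall x\,\theta$, with $\theta$ quantifier-free, is satisfiable exactly when its set of ground instances is. This set is equivalent to the regular theory $\{\exists x(x=t\wedge\theta):t\text{ ground}\}$. So Gurevich's two classes with equality reduce to these.

**The class $[\forall,(1),(0,1)]$.** We reduce from PCP, in the manner familiar from tree automata with equality constraints [5, Chapter 4]. Treat $0$ and $1$ as unary functions, and let $g$ be ternary. Take the following Horn clauses, with $x$ universally quantified and each $*$ ranging independently over ground terms:
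$$L_j\big(g(u_jx,*,g(x,*,*))\big),\qquad R_j\big(g(*,v_jx,g(*,x,*))\big),$$
$$G(x)\to B(g(*,*,x)),\qquad L_j(x)\wedge R_j(x)\wedge B(x)\to G(x),$$
$$G(g(u_jc,v_jc,c)),\qquad\neg G(g(x,x,*)).$$
Consider the least Herbrand model of the first five kinds of clause. By induction, $G(g(s,t,r))$ holds there for some $r$ exactly when $(s,t)=(u_{\mathbf j}c,v_{\mathbf j}c)$ for a non-empty $\mathbf j$. So the theory is satisfiable exactly when the instance has no solution.

Now use one binary function $p$ and one predicate $P$. Translate each function application $h(t_1,\dots,t_r)$ as $p(c_h,p(t_1,p(\dots,t_r)))$, and each atom $Q(t)$ as $P(p(c_Q,t))$, with new constants $c_h,c_Q$. This preserves regularity, and a model of the translation yields a model of the original.

Conversely, let $M$ be a model of the original. On ground $p$-terms the translated operations are injective, increase size, and have disjoint ranges. So there is a homomorphism $\eta$ from these terms to $M$. Interpreting $P$ as $\{p(c_Q,t):M\models Q(\eta t)\}$ gives a model of the translation.

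### 4.3 One function and unboundedly many quantifiers

We use deterministic two-counter machines whose counters $c_1,c_2$ start at zero. A transition has at most one test, $c_i=0$ or $c_i>0$, and changes at most one counter by one. A decrement tests that its counter is positive. Exactly one transition is enabled in each non-halting configuration. A *control path* leads from the initial state to the halting state, ignoring tests. Each theory below is satisfiable exactly when the machine does not halt.

**The classes $[\exists^*,(0),(1)]_=$ and $[\forall^*,(0),(1)]_=$.** The sentences $\mathsf{let}\ x=f^mc\ \mathsf{in}\ f^nx\ne x$, for $m\ge0$ and $n\ge1$, make the elements $f^mc$ distinct. Represent $c_i$ by the distance from $x_i'$ to $x_i$, with both variables initially $c$. An increment advances $x_i$ and a decrement advances $x'_i$, each by two uses of $\mathsf{let}$. The zero test is $x_i=x_i'$.

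For each control path take the sentence saying that some test on it fails. Each transition contributes "its test fails, or after its update the rest holds", and the sentence ends in $\bot$. These sentences form a regular set. The sentence of a halting run contradicts the distinctness axioms. If there is no halting run, all the sentences hold in $(\mathbb N,+1,0)$.

**The class $[\forall\exists^*,(1),(1)]$.** Take the axiom $\forall y\,\neg(P(y)\wedge P(fy))$.

Annotate a control path with a claimed initial value $0$ for each counter, and a claimed new value in $\mathbb N$ at each update. Require the claims to pass all tests and to be correct modulo 3. These are regular conditions. The claims describe a halting run exactly when consecutive claims for the same counter always differ by one.

For each annotated path we write a sentence equivalent to
$$\exists x\bigvee_{(n,m)}\big(P(f^nx)\wedge P(f^mx)\big)\tag{1}$$
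in every structure where $P$ is neither empty nor full. Here $(n,m)$ ranges over consecutive claims for a counter. The grammar may write each claim only once, so the claim $m$ contributes
$$\exists z'\Big(\big(P(z')\to P(f^mx)\big)\wedge\big((P(z)\wedge P(z'))\vee\text{rest}\big)\Big),$$
where $z$ is the variable of the previous claim for that counter. Initial claims omit the disjunct containing $z$. The sentence begins with $\exists x$ and ends in $\bot$. Five variable names suffice, and the sentence implies (1) in every structure.

For a halting run, (1) contradicts the axiom. If there is no halting run, take the infinite binary sequences without adjacent ones, with $f$ the shift and $P$ the first bit. Every annotated path has a pair with $|n-m|\ne1$, so this structure is a model.

### 4.4 One function and at most two quantifiers

Jeż and Okhotin [8] proved that emptiness is undecidable for conjunctive grammars over a one-letter alphabet. Such a grammar defines the least solution of a system of inclusions between sets of numbers. So solvability in subsets of $\mathbb N$ is undecidable for finite systems of constraints
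$$0\in X,\quad 1\in X,\quad X\cap Y\subseteq Z,\quad X+Y\subseteq Z,\quad X=\varnothing.$$
By copying variables, assume that the two summands are distinct variables. Replace $X+Y\subseteq Z$ by $(X+Y)\cap Z'=\varnothing$ and $Z\cup Z'=\mathbb N$, with $Z'$ new. List the variables as $X_1,\dots,X_d$, with the variables $Z'$ last.

Choose $K\ge15$ and even *offsets* $K/3<e_1<\dots<e_d<2K/3$. Modulo $K$, neither a sum nor a difference of two offsets is an offset. Encode $t\in X_i$ by $Kt+e_i\in P$. The system becomes a finite set of constraints on one set $P$, of two kinds.

- **Local.** For all $n\in S$, a fixed disjunction of literals $\pm P(n+e)$ holds. Here $S$ is $\{0\}$ or $K\mathbb N$, and each $e$ is congruent to an offset.
- **Additive.** For all $m\equiv e_i$ and $n\equiv e_k-e_i\pmod K$, the numbers $m$, $n+a$ and $n+m$ are not all in $P$. Here $i\ne j$, both are less than $k$, and $a=e_i+e_j-e_k>0$.

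We may assume that a solution contains only numbers congruent to offsets. In the sentences below, each variable exponent occurs once and ranges independently over the stated set, so the theories are regular.

**The class $[\exists,(1),(1)]_=$.** Express local constraints using $\mathsf{let}\ x=f^nc$. Express additive constraints by
$$\exists x\Big((x=c\vee x=f^nc)\wedge\big(\neg P(f^mx)\vee(x\ne c\wedge\neg P(f^ax))\big)\Big).$$
In any model, $\{n:P(f^nc)\}$ is a solution. Any solution gives a model on $(\mathbb N,+1,0)$.

**The class $[\exists\forall,(1),(1)]$.** Put $D(x):=P(x)\wedge P(fx)$ and $O(x):=D(x)\wedge P(f^3x)$. Take the axioms $O(c)$ and $\forall x(D(x)\to D(f^Kx))$. Impose each local constraint at $c$, or at all $x$ satisfying $D$, as appropriate. With $b=K-(e_k-e_i)$, express an additive constraint by
$$\exists z\forall x\Big(\big[(P(z)\wedge O(x))\vee(\neg P(z)\wedge D(f^bx)\wedge P(f^ax))\big]\to\neg P(f^mx)\Big).$$

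In a model, if $P(f^mc)$ holds then the choice $x=c$ forces $\neg P(z)$. The choices $x=f^nc$ then give the additive constraint.

Conversely, add $K\mathbb N$, $K\mathbb N+1$ and $3$ to a solution. Then $D$ defines $K\mathbb N$ and $O$ defines $\{0\}$. Choosing $z\in P$ exactly when $m\notin P$ satisfies the sentence.

**The class $[\exists\forall,(0),(1)]_=$.** Put $\mathrm{sib}(x,y):=fx=fy\wedge x\ne y$. We read $n\in P$ as "$f^nc$ has a sibling". The intended model for a solution $P$ is $(\mathbb N,+1,0)$, with two new elements $n''\mapsto n'\mapsto n+1$ for each $n\in P$.

Express a local constraint by
$$\exists x\forall y\,\big((y=f^nc\to\chi(x,y))\wedge\neg\mathrm{sib}(x,y)\big).$$
Here $\chi$ has a disjunct $x=f^ey$ for each literal $\neg P(n+e)$, and a disjunct $\mathrm{sib}(fx,f^ey)$ for each literal $P(n+e)$. The sentence implies the constraint. In the intended model, $x=n+e$ or $x=(n+e)''$ is a witness, for a true literal.

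Express an additive constraint by $\exists x\forall y(\alpha\wedge\beta)$, where
$$\alpha:=\ x=c\vee x=f^{q_1}c\vee x=f^{q_3}c\vee y\ne f^nc\vee x=y\vee x=f^ay,$$
$$\beta:=\ \Big(\bigvee_{s=1}^3fy=f^{p_s+1}c\Big)\to\big(y\ne f^mx\wedge\neg\mathrm{sib}(x,y)\big).$$
The exponents satisfy $p_1,q_1\equiv e_i$, $p_2\equiv e_j$ and $p_3,q_3\equiv e_k$.

Suppose that $m,n+a,n+m\in P$ in some structure. Take $p_1=q_1=m$, $p_2=n+a$ and $p_3=q_3=n+m$. Then $\forall y\,\alpha$ forces $x=f^tc$ for some $t\in\{0,n,m,n+a,n+m\}$. In the first two cases $y=f^mx$ falsifies $\beta$, and in the others a sibling of $x$ does. So the sentences imply the constraint.

Now suppose that one of the sentences fails in the intended model. Each $x\in\{0,n,q_1,n+a,q_3\}$ satisfies $\forall y\,\alpha$. So for each such $x$, either $x+m$ is some $p_s$, or $x$ is some $p_s$ and lies in $P$. Comparing residues, the first two values give $m=p_1$ and $n+m=p_3$. The other three give $p_1,n+a,p_3\in P$. This contradicts the constraint.

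### 4.5 One function and three quantifiers

The classes $[\forall^2\exists,(0),(1)]_=$ and $[\forall\exists^2,(0),(1)]_=$ remain. We store counters in the lengths of paths that run into the orbit of $c$.

For $j\ge1$ and an integer $\ell<j$, say that $y$ *hangs at $(\ell,j)$* if
$$f^{j-\ell}y=f^jc\quad\text{and}\quad f^{j-\ell-1}y\ne f^{j-1}c.$$
Write $H(\ell,j)$ if some element does. Note that $H(\ell,j)$ implies $H(\ell',j)$ for $\ell\le\ell'<j$.

Fix an even $K$. We use three kinds of rule, each asserted for all $n\in K\mathbb N$. The offsets $e,e',g$ lie in $[6,2K]$, with $e'<e$, and $d\ge0$.

- **(a)** If $H(\ell,n+e)$ and $\ell+d<n+e'$, then $H(\ell+d,n+e')$, or $H(0,n+g)$ for some $g$ in a given set of *guards*.
- **(b)** If $H(\ell,n+e)$, where $\ell\le n+e-2$ has a given parity, then $H(\ell-1,n+e)$.
- **(c)** $H(0,n+e)$.

A *comb* is built from $(\mathbb Z,+1,0)$ in two steps. At each position $j$ mentioned by the rules, attach a path of new elements with levels $\lambda(j),\dots,j-1$ that leads to $j$. Then give every element a new sibling of the same level. An integer is its own level. At these positions, $H(\ell,j)$ holds exactly when $\lambda(j)\le\ell<j$.

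**Lemma 4.2.** *For each rule, both classes contain a regular theory that implies the rule and holds in every comb satisfying the rule.*

*Proof.* Write $z_e$ for $f^ez$, and define
$$\begin{aligned}G(u,e,\chi)&:=(x=u\vee f^bx=z_e)\wedge\big(f^ax\ne z_{2K}\vee(x\ne u\wedge\chi)\big),\\ \mathrm{Off}_e&:=f^{b'}y\ne z_e\vee G(y,e-1,fx=fy)\qquad(b'\ge2),\\ \mathrm{Hang}_e(u)&:=G(u,e,f^{b''}x\ne z_{e-1}).\end{aligned}$$
The exponents $a,b,b',b''$ are chosen independently at each occurrence. The sentences have the form $\forall y\ \mathsf{let}\ z=f^nc\ \mathsf{in}\ \exists x\,\theta$. For the three rules, $\theta$ is respectively
$$\mathrm{Off}_e\vee\mathrm{Hang}_{e'}(f^dy)\vee\bigvee_g\mathrm{Hang}_g(c),\qquad\mathrm{Off}_e\vee f^2x=fy,\qquad\mathrm{Hang}_e(c).$$
In (b), $b'$ has the given parity.

*The sentences imply the rules.* Suppose $f^{n+2K-\ell}u=z_{2K}$ and $\ell<n+e$. Choose $a=n+2K-\ell$ and $b=n+e-\ell$. Then $G(u,e,\chi)$ implies $f^bx=z_e\wedge\chi$. With $b''=b-1$, any solution of $\mathrm{Hang}_e(u)$ therefore hangs at $(\ell,n+e)$.

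If $y$ hangs at $(\ell,n+e)$ with $\ell\le n+e-2$, make the corresponding choice in $\mathrm{Off}_e$, with $b'=n+e-\ell$. A solution would give $f^{b'-1}y=z_{e-1}$, so there is none. Also, any $x$ with $f^2x=fy$ hangs at $(\ell-1,n+e)$. The three rules follow.

*The sentences hold in combs.* Let $u$ have level $\ell$. If $f^au\ne z_{2K}$, then $x=u$ solves $G(u,e,\chi)$. Otherwise, if $b\ne n+e-\ell$, the integer $x=n+e-b$ solves it. In the remaining case, any $x\ne u$ of level $\ell$ whose orbit contains $z_e$ and which satisfies $\chi$ is a solution.

It follows, using a sibling of $y$, that $\mathrm{Off}_e$ has a solution unless $y$ hangs at $(n+e-b',n+e)$.

It also follows that $\mathrm{Hang}_e(u)$ has a solution whenever $\ell\ge n+e$ or $H(\ell,n+e)$, provided that $u$ is not $z_e$ and does not hang at $(\ell,n+e)$. For $\ell=n+e$ one takes $x=z_e$. The proviso holds for $u=c$. It holds for $\mathrm{Hang}_{e'}(f^dy)$ when $y$ hangs at position $n+e$, since $e>e'$. ∎

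Now take a counter machine and put $(v_1,v_2,v_3,v_4)=(2c_1,2c_2,2-2c_1,2-2c_2)$. Every test has the form $v_i>0$. Choose $K$ large enough to allow distinct offsets $V_i,V_i',V_i''$ and $Q_q$ in $[6,K]$, where $q$ ranges over states. Impose the following.

1. Rule (a) without guards, for $(e,e',d)=(V_i',V_i,0)$ and $(V_i'',V_i',0)$, having chosen $V_i<V_i'<V_i''$.
2. Rule (b) at $V'_i$ for even $\ell$, and at $V_i''$ for odd $\ell$.
3. For each transition from $q$ to $q'$ that changes $v_i$ by $\Delta_i$, rule (a) for $(K+V_i,V_i'',2-\Delta_i)$ and for $(K+Q_{q'},Q_q,0)$. The guards are $Q_q$ and, if the transition tests $v_r>0$, also $V_r$.
4. Rule (c) at $Q_{\mathrm{halt}}$.
5. The universal sentences $\neg H(0,Q_{\mathrm{start}})$ and $\neg H(v_i-1,V_i)$, for the initial values $v_i$.

Suppose that the machine is in state $q$ with values $v_i$ at time $t$, and put $n=Kt$. Since $v_i\le2t+2$, the side conditions on levels are met in the argument that follows. We claim that every model satisfies $\neg H(0,n+Q_q)$ and $\neg H(v_i-1,n+V_i)$.

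For $t=0$ this is item 5. If it holds at time $t$, items 1 and 2 give $\neg H(v_i,n+V_i')$ and then $\neg H(v_i+1,n+V_i'')$. For each guard $g$ of the enabled transition we have $\neg H(0,n+g)$. So item 3 gives the claim at time $t+1$. Halting therefore contradicts item 4.

If the machine does not halt, let $\lambda$ take the values $v_i,v_i+1,v_i+2$ at $n+V_i,n+V_i',n+V_i''$. Let $\lambda(n+Q_q)$ be $1$ for the current state $q$ and $0$ for the other states. This comb satisfies items 1–5, so it is a model. This completes the proof of Theorem 4.1. ∎

## 5 Decidable classes with functions

**Theorem 5.1.** *Every class with functions in Table 2 is decidable.*

The quantifier-free class is [13, Theorem 1.5]. The class $[\forall\exists,(0),(1)]_=$ needs a longer argument, given in Appendix A. We treat the others here.

### 5.1 Schemata

A regular theory with a bounded prefix can still have arbitrarily deep Boolean structure. We first remove it.

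A *schema* is an expression built with $\wedge$ and $\vee$ from *plain* leaves $A$ and *boxed* leaves $\Box A$, where $A$ is a family. An *instance* replaces each plain leaf by a member of its family, and each boxed leaf by a non-empty finite conjunction of members. A *limit instance* instead reads each boxed leaf as the conjunction of its whole family. We write $\sigma^\Box$ for $\sigma$ with all leaves boxed. For sets of formulae, $L\approx L'$ means that every member of either set is implied by a member of the other.

**Theorem 5.2.** *From a grammar for a set $L$ of quantifier-free formulae, one can compute finitely many schemata, over the families of the grammar, whose instances form a set $L'\approx L$.*

*Proof.* The productions of the grammar $G$ have the forms $\Phi\to A$, $\Phi\to\Psi$, $\Phi\to\Psi\wedge\Psi'$ and $\Phi\to\Psi\vee\Psi'$. We use induction on the number of disjunctive productions. The relation $\approx$ is compatible with union and with elementwise $\wedge$ and $\vee$.

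Given a production $\Phi\to\Psi\vee\Psi'$, obtain $G_1$ by replacing it with $\Phi\to\Psi$, and $G_2$ by replacing it with $\Phi\to\Psi'$. We claim that
$$L_G(\Psi)\vee L_G(\Psi')\ \approx\ L_{G_1}(\Psi)\vee L_{G_2}(\Psi').\tag{2}$$
Deleting disjuncts strengthens a formula, which gives one direction.

For the other, let $\alpha\in L_{G_1}(\Psi)$ and $\beta\in L_{G_2}(\Psi')$. We find a member of the left side implying $\alpha\vee\beta$, by induction on the total size of their derivations. Cut the derivation of $\alpha$ at the topmost uses of the replacement production. This gives $\alpha=C[\alpha_1,\dots,\alpha_r]$, where each $\alpha_i\in L_{G_1}(\Psi)$ has a smaller derivation. By induction there are $\chi_i\in L_G(\Phi)$ implying $\alpha_i\vee\beta$. Then $\psi=C[\chi_1,\dots,\chi_r]$ lies in $L_G(\Psi)$. As $C$ is monotone, $\psi$ implies $\alpha\vee\beta$. Symmetrically, some $\psi'\in L_G(\Psi')$ implies $\alpha\vee\beta$. So does $\psi\vee\psi'$, which proves (2).

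By the outer induction, the right side of (2) is described by finitely many schemata. Do this for each disjunctive production of $G$, and cut derivations at their topmost disjunctive productions. What remains is a context-free grammar generating conjunctions of letters $\sigma_1,\dots,\sigma_m$, each of which is a schema.

By Parikh's theorem [14], the multiplicity vectors of these conjunctions form a computable finite union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_s$. For each such set, output the conjunction of $v_0(i)$ copies of each $\sigma_i$, together with $\sigma_i^\Box$ for each $i$ in the support of $v_1+\dots+v_s$.

A finite conjunction of instances of $\sigma_i$ is implied by an instance of $\sigma_i^\Box$, by monotonicity. Conversely, by distributivity, an instance of $\sigma_i^\Box$ is equivalent to a finite conjunction of instances of $\sigma_i$. The vector $v_0+t(v_1+\dots+v_s)$ provides enough copies when $t$ is large. So the output is correct. ∎

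We use three consequences of monotonicity. Each follows by choosing, for each false box, a false member of its family.

- **(S1)** The conjunction of all instances of $\sigma$ is equivalent to the limit instance of $\sigma^\Box$.
- **(S2)** In the theory $\{\forall\bar y\exists\bar x\,\theta:\theta\text{ an instance of }\sigma\}$, leaves containing none of $\bar x$ may be boxed.
- **(S3)** This theory is satisfiable exactly when the corresponding set with limit instances is.

For (S3), pass to an $\omega$-saturated model. Once $\bar y$ and the plain leaves are fixed, any finitely many instances are implied by a single one. Saturation then provides a common witness for them all.

### 5.2 Classes without equality

**Proposition 5.3.** *The class $[\exists^*,\mathrm{all},\mathrm{all}]$ is decidable.*

*Proof.* Guess the set of ground families all of whose members are true. Check that their union contains no complementary pair, which is an emptiness test for tree automata. Replace these families by $\top$ and the other ground families by $\bot$.

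Skolemise each resulting sentence with its own constants. Different sentences then share no atoms, with each other or with the ground families. So the guess extends to a model exactly when each sentence is satisfiable by itself.

Call two atoms similar if they have the same variables and, both with and without negation, belong to the same families. Compute a representative of each of the finitely many similarity classes. Replacing atoms by representatives keeps a sentence in the theory. If the result is satisfiable then so is the original, since after Skolemisation the replacement only identifies propositional variables.

We may therefore discard all sentences that use other atoms. Treat each representative as a new relation symbol applied to its variables, which does not affect satisfiability. This leaves a function-free existential theory without constants. It is satisfiable exactly when each of its members is, and Theorem 3.3 decides this. ∎

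**Proposition 5.4.** *The class $[\forall\exists^k,\mathrm{all},(\omega)]$ is decidable.*

*Proof.* By Section 5.1, we must satisfy $\forall y\exists\bar x\,\theta$ for all limit instances $\theta$ of finitely many schemata, in which the leaves without $\bar x$ are boxed.

A *colour* is a set of families whose only variable is $y$. A colouring of terms *asserts* $\alpha(t)$ whenever $\alpha(y)$ belongs to a family in the colour of $t$. A set of literals is *consistent* if it contains no complementary pair.

We claim that the theory is satisfiable exactly when there are a set $\gamma_0$ of ground families, a set $\Gamma$ of colours, and a $\Gamma$-colouring $\kappa$ of the ground terms with the following properties.

1. The members of the families in $\gamma_0$ and the assertions of $\kappa$ are jointly consistent.
2. Let $(t,\gamma)$ be either $(t,\kappa(t))$ with $t$ ground, or $(y,\gamma)$ with $\gamma\in\Gamma$. For each limit instance $\theta$, there are a $\Gamma$-colouring $\kappa'$ of the terms containing some $x_i$, and a set $J$ of leaves whose truth makes $\theta$ true, such that:
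   - the leaves of $J$ without $\bar x$ have their families in $\gamma_0\cup\gamma$;
   - the literals of the other leaves of $J$, with $t$ substituted for $y$, and the assertions of $\kappa'$ are jointly consistent.

Given a model, colour each element by the set of families that are wholly true of it. Let $\Gamma$ be the set of colours used, and let $\gamma_0$ consist of the wholly true ground families. In 2, interpret $y$ by any element of colour $\gamma$, and $\bar x$ by witnesses for the value of $t$. All the literals concerned are then true, and hence consistent.

Conversely, start with the ground terms and the literals in 1. For each element $e$ and each limit instance in turn, add $k$ new free generators. Colour the new terms and record literals as in 2. Use $t=e$ if $e$ is ground, and otherwise use $t=y$ with the colour of $e$. In the second case, substituting $e$ for $y$ is injective on terms, so it preserves consistency. Every literal recorded at a step contains an element created at that step, so different steps do not conflict. Making the recorded positive literals true, and all other atoms false, gives a model.

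The terms over the constants, $y$ and $\bar x$ form a finite union of full trees. Each relation "$s\in St$", for regular $S$, is definable there in monadic second order logic (MSO). Colourings are tuples of sets, and a choice of plain literals is a tuple of nodes of fixed length. Thus 1 and 2 are expressible in MSO, which is decidable on these trees by Rabin's theorem [15]. ∎

**Proposition 5.5.** *The class $[\forall^*\exists^k,(\omega),(\omega)]$ is decidable.*

*Proof.* Each sentence is built with $\wedge,\vee,\forall$ from *blocks*, which are literals or formulae beginning with $\exists$. A block is existential and has at most $k$ quantifiers. The grammar supplies finitely many regular sets $E(\bar y)$ of blocks. Replacing each by a new atom $R_E(\bar y)$ gives a regular theory $T_0$ that is positive, universal and function-free.

Blocks are chosen independently, and conjunction over independent choices commutes with $\wedge,\vee,\forall$. So a structure satisfies the original theory exactly when it satisfies $T_0$ with $R_E$ interpreted as $\bigwedge E$.

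Put the blocks in prenex form, with existential variables $\bar x$. Every literal has at most one variable. Colour an element by the set of those families in a universal variable that are wholly true of it. For colours $\bar\gamma$, obtain a theory $T_{E,\bar\gamma}$ from $E$ by replacing each family in $y_i$ with $\top$ if it lies in $\gamma_i$, and with $\bot$ otherwise. As in (S2), a tuple with colours $\bar\gamma$ satisfies $\bigwedge E$ exactly when $T_{E,\bar\gamma}$ holds.

Guess a non-empty set $\Gamma$ of colours and relations $W_E$ on it, and check that this finite structure satisfies $T_0$. By Proposition 5.4, test the satisfiability of the theory consisting of all $T_{E,\bar\gamma}$ with $\bar\gamma\in W_E$, together with all instances of
$$\forall y\bigvee_{\gamma\in\Gamma}\bigwedge_{A\in\gamma}A(y).$$

A model of the original theory gives a successful guess, by taking the colours it realises. Conversely, in a model of the tested theory, map each element to a member of $\Gamma$ contained in its colour. The pullbacks of the $W_E$ satisfy $T_0$, and by monotonicity they imply the formulae $\bigwedge E$. So the original theory holds. ∎

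### 5.3 One function with equality

**Proposition 5.6.** *The classes $[\forall,\mathrm{all},(1)]_=$ and $[\forall^k,(\omega),(1)]_=$ are decidable.*

*Proof.* By (S1), the theory is equivalent to $\forall\bar y\,\beta$, where $\beta$ is a positive combination of boxes. A box of equations or disequations is an MSO formula in $f$.

In both classes a relational family $A$ contains at most one variable, say $y_i$; take $i=1$ if it is ground. Replace $\Box A$ by $y_i\in B_A$, for a set variable $B_A$. Add an MSO sentence saying that the literals $\alpha(b)$, for $\alpha\in A$ and $b\in B_A$, never require a tuple to be both inside and outside a relation.

The resulting MSO sentence has a countable model exactly when the theory does. The MSO theory of one unary function on a countable domain is decidable [15]. ∎

For the next class we use the decidability of the existential theory of $(\mathbb Z,0,1,+,<,\mid)$ [2, 10]. A *generator* is a variable or a constant.

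**Lemma 5.7.** *Fix generators $u,v$ and $u_i,v_i$ for $i\le r$. The relation "the equations $f^{n_i}u_i=f^{m_i}v_i$ imply $f^au=f^bv$" is effectively existentially definable in $(\mathbb Z,0,1,+,<,\mid)$. For fixed $\bar n,\bar m$ it is Presburger-definable.*

*Proof.* The implication holds exactly when one term can be rewritten into the other by steps $f^{n_i+j}u_i\leftrightarrow f^{m_i+j}v_i$ with $j\ge0$. Let there be $g$ generators. Call a term *looping* if some derivation from it, of length at most $g$, visits one generator with two different exponents. This is a Presburger condition, as is derivability in at most $g$ steps. If a shortest derivation is longer than $g$, then both of its ends are looping.

In the algebra presented by the equations, looping terms lie on cycles, and $f$ is injective on the union of the cycles. So looping terms $f^au$ and $f^bv$ are equal exactly when $f^{a+j}u=f^{b+j}v$ for large $j$.

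Consider the graph with an edge of weight $m_i-n_i$ from $u_i$ to $v_i$, which may be traversed backwards with the opposite weight. The last condition says that some walk from $u$ to $v$ has weight $b-a$. Let $w$ be the weight of a fixed path from $u$ to $v$, if there is one, and let $c_1,\dots,c_s$ be the weights of the simple cycles in that component. The condition is then
$$\exists\bar z\,\Big(\bigwedge_jc_j\mid z_j\ \wedge\ b-a-w=\sum_jz_j\Big).\qquad∎$$

Every algebra $C$ with one unary function that is generated by finitely many constants is finitely presented. It suffices to take the first repetition on each constant's orbit, and the first point at which each orbit meets each other one. So we can enumerate these algebras, and equality in each is Presburger-definable.

**Proposition 5.8.** *The class $[\exists^k,(0),(1)]_=$ is decidable.*

*Proof.* Extensions of $C$ can be amalgamated by taking their disjoint union over $C$. So by (S3), the theory is satisfiable exactly when there is a $C$ such that each limit instance has a solution in some extension of $C$. It suffices to decide this for a given $C$, since satisfiability is then r.e.

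A boxed family of equations is equivalent to a computable finite subfamily. Indeed, if its sets of exponents have threshold $N$ and period $K$, the members with exponents at most $N+2K$ imply the rest.

Put a schema in disjunctive normal form over its leaves, and let $\bar n$ be the exponents in its plain leaves. A disjunct has no solution exactly when its equations, together with the presentation of $C$, refute one of its own disequations or a disequation true in $C$. By Lemma 5.7 this is an existential condition on $\bar n$. So is the failure of all the disjuncts. We can therefore decide whether some limit instance has no solution. ∎

## 6 The classification

*Proof of Theorem 1.1.* Theorem 4.1 gives $1\Rightarrow2$, and Theorems 3.3 and 5.1 give $3\Rightarrow1$. For $2\Rightarrow3$, take a class containing nothing from Table 1. Exponents below lie in $\mathbb N\cup\{*\}$.

*No functions.* A monadic class is covered by Table 2. Otherwise the class has a relation of arity at least two. Its prefix then avoids $\forall\exists\forall$, so it is $\exists^a\forall^b\exists^c$. If $b=0$, it is contained in $\forall\exists^*$. If $b=1$ and there is no equality, it is contained in $\exists^*\forall\exists^*$.

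In the remaining cases put $j=1$ with equality and $j=2$ without, so that $b\ge j$. Avoiding $\exists^*\forall^j$ makes $a$ finite. If $b=j$, avoiding $\exists\forall^j\exists^*$ gives $a=0$ or $c$ finite. If $b>j$, avoiding $\forall^{j+1}\exists$ gives $c=0$, and avoiding $\exists\forall^*$ gives $a=0$ or $b$ finite. Each possibility is covered by Table 2.

*Functions without equality.* The class has a relation symbol. If the prefix has no $\forall$, it is contained in $\exists^*$. Otherwise all functions are unary. The prefix avoids $\exists\forall$ and $\forall\exists^*$, so it is $\forall^b\exists^c$ with $c$ finite. Either all relations are unary, or $b=1$. Both possibilities are covered.

*Functions with equality.* Suppose that the class is not quantifier-free. Then there is exactly one function, and it is unary. The prefix avoids $\exists^*$, $\forall^*$, $\exists\forall$, $\forall^2\exists$ and $\forall\exists^2$, so it is $\forall^k$, $\exists^k$ or $\forall\exists$. If it contains $\exists$, there are no relations. If it contains $\forall^2$, all relations are unary. Again each possibility is covered. ∎

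By inspection, no class of Table 1 contains another, so all 22 are minimal.

*Proof of Corollary 1.2.* A decidable function-free class falls under the first case above, so Theorem 3.3 provides finite models. The converse was noted in Section 2. ∎

## 7 Related work

The classification for single sentences is presented in [4]. The problem for regular theories is due to Mathur, Mestel and Viswanathan [13]. From their paper we take the encoding of paths and runs by reusing variables, the search for finite models alongside refutations, and the idea of guessing which families of literals are wholly true. Their existential function-free case rests on work of Rosen and Weinstein [16] on extension axioms. Lemma 3.1 combines that idea with the construction of [6].

Jin and Mathur [9] study theories generated by higher-order recursion schemes. They extend the decidability of purely existential and purely universal relational theories to every order, and prove that quantifier-free theories are undecidable at order one. They also show that truth in a finite structure is decidable at every order. Since Section 3 does not use regularity, the function-free part of Theorem 1.1 holds for their theories too.

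Aravantinos, Caferra and Peltier [1] consider iterated propositional schemata, a different finite presentation of infinitely many formulae. Lemma 5.7 is a symmetric case of the connection between parametric one-counter automata and divisibility [7]. Appendix A uses parametric Presburger arithmetic [3, 12]. The undecidability of halting for two-counter machines is due to Minsky [11].

## 8 Conclusions and Future Work

We have determined the standard classes for which one can decide whether a regular theory has a model. The boundary differs from the classical one because the sentences of a theory have separate witnesses, and because quantifiers allow a term generated once to be used at several points. Even a single existential quantifier can therefore cause undecidability.

Several of our procedures run two searches in parallel and give no complexity bound, so the complexity of the classes in Table 2 is a natural next question. We have also not classified the variant without constants, or theories whose sentences are drawn from several standard classes at once.

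## References

1. V. Aravantinos, R. Caferra, N. Peltier. Decidability and undecidability results for propositional schemata. *J. Artif. Intell. Res.* 40, 2011.
2. A. P. Bel'tyukov. Decidability of the universal theory of natural numbers with addition and divisibility. *J. Soviet Math.* 14, 1980.
3. T. Bogart, J. Goodrick, K. Woods. Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior. *Discrete Analysis* 2017:4.
4. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem.* Springer, 1997.
5. H. Comon et al. *Tree Automata Techniques and Applications.* 2008.
6. Y. Gurevich, S. Shelah. Random models and the Gödel case of the decision problem. *J. Symbolic Logic* 48, 1983.
7. C. Haase, S. Kreutzer, J. Ouaknine, J. Worrell. Reachability in succinct and parametric one-counter automata. *CONCUR*, 2009.
8. A. Jeż, A. Okhotin. Conjunctive grammars over a unary alphabet: undecidability and unbounded growth. *Theory Comput. Syst.* 46, 27–58, 2010.
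9. Z. Jin, U. Mathur. Higher-order generation of first-order theories. arXiv:2611.34714, 2026.
10. L. Lipshitz. The Diophantine problem for addition and divisibility. *Trans. Amer. Math. Soc.* 235, 1978.
11. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
12. A. Mansutti, M. R. Starchak. One-parametric Presburger arithmetic has quantifier elimination. *MFCS*, 2025. arXiv:2506.23730.
13. U. Mathur, D. Mestel, M. Viswanathan. The decision problem for regular first order theories. *Proc. ACM Program. Lang.* 9 (POPL), Article 34, 2025. arXiv:2410.17185.
14. R. Parikh. On context-free languages. *J. ACM* 13, 1966.
15. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1–35, 1969.
16. E. Rosen, S. Weinstein. Preservation theorems in finite model theory. In *Logic and Computational Complexity*, LNCS 960, 1995.

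## Appendix A. The class $[\forall\exists,(0),(1)]_=$

We show that satisfiability for this class is r.e., which completes the proof of Theorem 5.1.

### A.1 Height functions

Split the families so that each exponent ranges over a singleton or an infinite progression with a common difference $K$. Let $N$ exceed every singleton and every first term by at least $K$. Apply Theorem 5.2, and box the leaves without $x$. A *loop* is a leaf with $x$ on both sides. We make two simplifications.

First, an equation $f^au=f^bv$ with $a,b>N$ follows from the one with exponents $a-K$ and $b-K$. So we keep only the members of positive families that have $\min(a,b)\le N$. We also delete trivial equations $f^ax=f^ax$, replacing a leaf by $\top$ if nothing remains. A negative loop containing $f^ax\ne f^ax$ is replaced by $\bot$.

Second, we box the remaining negative loops. This is harmless, because any finitely many literals $f^{a_i}x\ne f^{b_i}x$ in such a family follow from a single one. To see this, suppose that the second exponent has infinite range; the other cases are symmetric or trivial. The differences $b_i-a_i$ are non-zero and congruent to some $r$ modulo $K$. Their least common multiple $l$ satisfies $\gcd(l,K)=\gcd(r,K)$, so $l$ has arbitrarily large multiples $l'\equiv r$. With $a=\max a_i$, the literal $f^ax\ne f^{a+l'}x$ is the one required.

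Now fix the algebra $C$ generated by the constants. An element $x$ of an extension of $C$ has a *site* and a *depth*.

- If its orbit meets $C$, the site is the first element of $C$ on the orbit. The depth is the number of steps needed to reach it.
- Otherwise, if its orbit enters a cycle of length $p$, the site is the number $p$. The depth is one more than the number of steps needed to reach the cycle.
- Otherwise the site is $\infty$ and the depth is $1$.

The site and depth of $y$ determine the algebra $C\langle y\rangle$ that it generates over $C$.

A *height function* $h$ maps sites to $\mathbb N\cup\{\infty\}$, with $h(\infty)\ge1$ if $C$ is infinite. It *allows* the elements whose depth is at most the height of their site. A *witness* for $y$ and a limit instance is an allowed solution $x$ in an extension of $C\langle y\rangle$. Call $h$ *good* if every allowed $y$ has a witness for every limit instance.

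**Lemma A.1.** *The theory is satisfiable exactly when some $C$ has a good height function.*

*Proof.* In an $\omega$-saturated model, take the supremum of the depths at each site. If $C$ is infinite, saturation supplies an element of site $\infty$. Conversely, start with $C$ and repeatedly adjoin witnesses, amalgamating $C\langle y,x\rangle$ over $C\langle y\rangle$. This preserves sites and depths and adds only allowed elements. The union is a model. ∎

Elements with finite orbit form the *cyclic zone*, and the others form the *acyclic zone*. A zone *serves* $y$ for a schema $\sigma$ if it contains witnesses for all limit instances of $\sigma$.

The choice at a plain leaf matters in only one zone. For a loop this is the cyclic zone, and otherwise it is the zone of the generator compared with $x$. Two limit instances that fail in the respective zones can therefore be combined into one that fails in both. So $h$ is good exactly when, for each allowed $y$ and each $\sigma$, some zone serves $y$.

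Obtain $\sigma_y$ from $\sigma$ by evaluating the leaves without $x$ at $y$, and reading all equations between $x$ and $y$ as false. There are finitely many possible schemata $\sigma_y$, and none contains $y$. The zone not containing $y$ serves $y$ exactly when it has witnesses for all limit instances of $\sigma_y$.

Guess for each zone a set of such schemata, called its *promises*. A height function on one zone is *adequate* if:

1. the zone has witnesses for all limit instances of its promises; and
2. it serves each of its own allowed elements $y$ for each $\sigma$, unless the other zone promises $\sigma_y$.

A good $h$ exists exactly when, for some guess, both zones have adequate functions. We enumerate $C$ and the promises, and treat the zones separately. Raising heights never removes a witness, so adequate functions are closed under suprema.

### A.2 The acyclic zone

**Lemma A.2.** *It is decidable whether the acyclic zone has an adequate height function.*

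*Proof.* Give acyclic elements integer levels $\lambda$, with $\lambda(fx)=\lambda(x)+1$, fixing the choice on $C$. Let $C_0$ consist of the acyclic elements of $C$ below a sufficiently high level. Then $C_0$ is finite and contains all acyclic $f^bc$ with $b\le N$, and the other acyclic elements of $C$ form finitely many disjoint rays. An element is *deep* if its site is on one of these rays and its depth exceeds $N$.

Suppose that $x$ and $y$ are deep and have different sites. Then $x$ satisfies no equation of a positive leaf containing $x$:

- Loops fail because $x$ is acyclic.
- An equation $f^ax=f^by$ with $\min(a,b)\le N$ would join the two orbits outside $C$.
- An equation $f^ax=f^bc$ needs $a>N$, hence $b\le N$. This would put $f^ax$ in $C_0$, which is impossible.

By monotonicity, such a witness can be replaced by an element of site $\infty$ in a new component. Thus an acyclic witness for a deep $y$ can always be taken either not deep or at the site of $y$.

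Let $g$ be a height function that is at most $N$ on the rays. For a ray site $z$ with $g(z)=N$, let $\hat g(z)$ be the supremum of those $t\in[N,\infty]$ for which all deep elements of site $z$ and depth at most $t$ meet condition 2 under $g[z\mapsto t]$. Elsewhere put $\hat g=g$.

Suppose that $h$ is adequate and $g$ is obtained by truncating $h$ at $N$ on the rays. The observation above gives $h\le\hat g$. Then $\hat g$ is adequate: its deep elements meet condition 2 by definition, and its other elements are allowed by $h$. It therefore suffices to decide whether $\hat g$ is adequate for some $g$. We express this in MSO over $(\mathbb Z,<,0)$, which is decidable [15].

The function $g$ is given by $N$ sets of levels for each ray, and by finitely many further heights. The acyclic part of $C\langle y,x\rangle$ is described by the numbers $\mu(u,v)$, for generators $u,v$. Here $\mu(u,v)$ is the level of the first common element of the two orbits, or $\infty$ if there is none. The possible descriptions are exactly the symmetric ones that agree with $C$ and satisfy
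$$\mu(u,u)=\lambda(u),\qquad\mu(u,w)\le\max(\mu(u,v),\mu(v,w)).$$
The description determines the sites. A height at a site of $C$, including the parameter $t$, is represented by the lowest level that it permits. Infinite values are handled by case distinctions.

Finally, represent the exponents in a literal comparing $f^au$ with $f^bv$ by $\beta=\lambda(v)+b$ and $\alpha=\beta-a$. Membership in a family puts ultimately periodic constraints on $\beta-\alpha$ and $\beta-\lambda(v)$, and these are MSO-definable. The equation itself becomes
$$\lambda(u)=\alpha\ \wedge\ \mu(u,v)\le\beta.$$
Leaves involving a cyclic constant have truth values computable from $C$. So boxes, quantification over limit instances, being allowed by $\hat g$, and adequacy are all expressible. ∎

### A.3 The cyclic zone

*Parametric Presburger arithmetic* extends Presburger arithmetic with multiplication by one unquantified parameter $p$. For a sentence of this logic, the set of $p\in\mathbb N$ for which it holds is ultimately periodic [3], and one can decide whether it holds for all $p$ [3, 12].

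**Lemma A.3.** *The existence of an adequate height function for the cyclic zone is r.e.*

*Proof.* By splitting schemata, assume that the plain loops of each schema are $f^{a_s}x=f^{a_s+l_s}x$ for $s=1,\dots,r$. Here $a_s\le N$ is fixed, and $l_s$ ranges over an ultimately periodic set $L_s$ of positive integers. Such a loop holds when $f^{a_s}x$ lies on a cycle whose length divides $l_s$.

Suppose that $x$ has a numerical site $q$ and lies outside the component of $y$. The truth of each leaf containing $x$ then depends on $x$ only through $q$ and its depth truncated at $N+2$. For these witnesses we may replace a height function by its truncation $g$ at $N+2$ on the numerical sites.

**Eliminating the loop exponents.** Fix such a $g$. Let the *colour* $e(q)$ record $g(q)$, the truth values of the boxed loops at site $q$ for depths up to $N+2$, and $q$ itself if $C$ has a cycle of that length. There are finitely many colours. A boxed loop depends on $q$ only through $\gcd(q,K)$ and whether $q$ divides certain fixed non-zero numbers. So $e$ is effectively ultimately periodic whenever $g$ is.

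For $\bar l\in\prod_sL_s$, put
$$J_q(\bar l)=\{s:q\mid l_s\},\qquad Z(\bar l)=\{(e(q),J):q\ge1,\ J\subseteq J_q(\bar l)\}.$$
For each of the finitely many possible pairs $(Z,J)$, put
$$D_{Z,J}=\{p\ge1:\ Z(\bar l)\subseteq Z\text{ and }J_p(\bar l)\subseteq J\text{ for some }\bar l\}.$$
If some $\bar l$ has $Z(\bar l)\subseteq Z$, then every $p>\max l_s$ lies in $D_{Z,J}$. So $D_{Z,J}$ is empty or cofinite, whatever $g$ is.

When $g$ is ultimately periodic, $D_{Z,J}$ is also computable. Choose a common threshold and period for $e$ and the sets $L_s$. Identify positive integers that are equal, or are both above the threshold and congruent. This is a congruence for multiplication, with say $b$ classes.

If $l_s$ has at least $b$ prime factors, counted with multiplicity, then two of its partial products are equivalent. So $l_s$ is equivalent to one of its proper divisors, and passing to that divisor can only shrink $Z(\bar l)$ and $J_p(\bar l)$. Also, permuting primes within their classes preserves each $L_s$ and $Z(\bar l)$.

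We therefore need only try numbers with fewer than $b$ prime factors, taken from the first $rb$ primes of each class. Dirichlet's theorem tells us which classes contain infinitely many primes, so these primes can be listed. This decides whether $D_{Z,J}$ is empty, and bounds its complement if it is not. Each of the finitely many remaining $p$ is tested in the same way, with the threshold raised above $p$.

**A formula for one cycle length.** For $t\in\mathbb N\cup\{\infty\}$, let $\Theta(p,t)$ say that every $y$ of site $p$ and depth at most $t$ meets condition 2 using only the following witnesses:

- elements of the component of $y$ with depth at most $t$;
- elements of other components that are allowed by $g$.

We express $\Theta$ in parametric Presburger arithmetic, given the sets $D_{Z,J}$, the colours that occur, and the finitely many heights at sites of $C$.

The equation $f^jy=f^{j'}y$ holds when $j=j'$, or when both elements lie on the cycle and $p\mid j-j'$. A witness in the component of $y$ or of a constant is described by the least $i$ with $f^ix\in C\langle y\rangle$, together with a term $f^ju$ naming that element. Depths, equations and boxes are then definable. Any other witness is described by a colour and a depth of at most $N+2$.

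Replace quantification over $\bar l$ by a conjunction over the pairs $(Z,J)$ with $p\in D_{Z,J}$. In the component of $y$, read "the cycle length divides $l_s$" as $s\in J$. For a witness elsewhere, choose a pair in $Z$ whose first entry is the colour of its cycle length, and use the second entry in place of $J$. This evaluation is correct for $(Z(\bar l),J_p(\bar l))$ and is monotone in $(Z,J)$, so the replacement is exact.

The same translation applies to condition 1, and to condition 2 for elements whose site is in $C$. There we use the pairs with $D_{Z,J}\ne\varnothing$, and obtain ordinary Presburger sentences.

**The search.** Suppose that an adequate function exists. Let $h$ be the greatest one, and let $g$ be its truncation. Then $\Theta(p,h(p))$ holds. Also $\Theta(p,t)$ implies $t\le h(p)$, since otherwise $h[p\mapsto t]$ would be adequate. Hence, for $i\le N+2$,
$$g(p)\ge i\iff\exists t\ge i\ \Theta(p,t).$$
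It follows that $g$ is ultimately periodic on the numerical sites.

We can therefore enumerate the ultimately periodic candidates $g$, with arbitrary heights at the finitely many cyclic sites of $C$. For each candidate, compute the sets $D_{Z,J}$ and check the Presburger sentences above. Then check that for every $p\ge1$ there is a $t$ satisfying $\min(t,N+2)=g(p)$ and $\Theta(p,t)$. All these checks are decidable.

If an adequate function exists, some candidate passes. If a candidate passes, choosing such a $t$ as the height of each $p$ gives an adequate function. ∎

Lemmas A.1–A.3 show that satisfiability for $[\forall\exists,(0),(1)]_=$ is r.e., and hence decidable.
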